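\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}[tm]{Lemma}
\newtheorem{propos}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{fact}[tm]{Fact}
\newtheorem{clm}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[tm]{Definition}

\newcommand{\Lll}{\mathscr{L}}
\newcommand{\Ee}{\mathscr{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\om}{\omega}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{\!\upharpoonright\!}
\newcommand{\conc}{{}^\frown}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\Add}{\mathrm{Add}}
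\newcommand{\Def}{\mathrm{Def}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\cof}{\mathrm{cof}}

\title{On the consistency of an ultraexacting cardinal\\ which is not weakly compact in HOD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An exacting cardinal has cofinality $\om$, but is inaccessible in $\HOD$. L\"ucke and Poveda asked whether it must be weakly compact in $\HOD$. Their question descends from one of Schlutzenberg about the supremum of the critical sequence of a Reinhardt embedding.

We show that the answer is no. Relative to $\ZFC+I_0$, it is consistent with $\ZFC$ that $\lambda$ is ultraexacting, $V_\lambda\sub\HOD$, and $\HOD$ has a $\lambda$-Aronszajn tree. This is an equiconsistency. The tree is chosen generically at the critical point of an $I_0$-embedding, and carried up to $\lambda$ by the direct limit of the iterates of that embedding.

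We also obtain the failure of weak compactness in $\HOD^{L(V_{\lambda+1})}$, in a model of $\ZF$ with an elementary $j:V_{\lambda+2}\to V_{\lambda+2}$. This answers negatively the version of Schlutzenberg's question for cofinal Reinhardt embeddings of $\ZF$ without Power Set.
\end{abstract}

\section{The size of $\lambda$ in HOD}

Let $j$ be a non-trivial elementary embedding of the universe into itself, and let $\lambda$ be the supremum of its critical sequence. Then $\lambda$ has cofinality $\om$, but no definable set witnesses this, and $\lambda$ is inaccessible in $\HOD$. Schlutzenberg \cite[Question 3.8]{iterates} asked how much larger it must be there. By Kunen's theorem \cite{kunen}, his question concerns models without Choice. However, Aguilera, Bagaria and L\"ucke \cite{ABL} found large cardinals compatible with $\ZFC$, the \emph{exacting} and \emph{ultraexacting} cardinals, which are also singular in $V$ and inaccessible in $\HOD$. For an exacting cardinal $\lambda$, L\"ucke and Poveda \cite[Question 4]{LP} ask:
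\begin{itemize}
\item[--] Is $\lambda$ weakly compact in $\HOD$?
\item[--] Is $\lambda$ Woodin in $\HOD$?
\item[--] Is $\lambda$ a limit of $I_3$-cardinals in $\HOD$?
\end{itemize}
They prove in $\ZFC$ that $\lambda$ is a stationary limit of measurable cardinals in $\HOD$. They also show that Woodin's Weak HOD Conjecture gives positive answers to the second and third questions, and in fact makes $\lambda$ a Vop\v{e}nka cardinal in $\HOD$. The first question is left open in \cite{LP}, with or without the conjecture.

In this paper we answer the first question negatively, even for ultraexacting cardinals, and from the optimal hypothesis.

We state the results and outline the method in \S\ref{sec:overview}. Preliminaries are collected in \S\ref{sec:background}, and the tree is constructed in \S\ref{sec:main}. In \S\ref{sec:tail} we observe that one further parameter makes $\lambda$ measurable. In \S\ref{sec:kunen} we remove all parameters and turn to choiceless embeddings. The consistency statements are derived in \S\ref{sec:con}.

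\subsection{Notation}

The background theory is $\ZFC$. Let $\Ee(V_\lambda)$ be the set of non-trivial elementary $k:V_\lambda\to V_\lambda$, where $\lambda$ is a limit ordinal. By \cite{kunen}, the critical sequence of any such $k$ is cofinal in $\lambda$. We extend $k$ to $V_{\lambda+1}$ by $k(x)=\bigcup_{\alpha<\lambda}k(x\cap V_\alpha)$. Then $k(x)\cap V_{k(\alpha)}=k(x\cap V_\alpha)$ for $\alpha<\lambda$, and $k(x)$ agrees with $x$ on $V_{\crit(k)}$.

$\OD_z$ is the class of sets definable from ordinals and the single parameter $z$. The corresponding inner model $\HOD_z$ satisfies $\ZFC$. The word ``least'', applied to $\OD_z$ sets, refers to the canonical wellorder.

We write $x\oplus y=(\{0\}\times x)\cup(\{1\}\times y)$. When convenient we identify $d:\eta\to2$ with the set $d^{-1}\{1\}$. For such $d$, let
\[ T_d=\{t:\xi\to 2\mid \xi<\eta\text{ and $t$ differs from $d\rest\xi$ in only finitely many places}\}, \]
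ordered by inclusion. A \emph{$\lambda$-tree} has height $\lambda$ and levels of size $<\lambda$, and is \emph{Aronszajn} if it has no cofinal branch. An inaccessible $\lambda$ is weakly compact iff there is no $\lambda$-Aronszajn tree.

\section{$\ZFC$ + ``$\lambda$ is ultraexacting but not weakly compact in $\HOD$''}\label{sec:overview}

Woodin's axiom $I_0$ says that for some $\lambda$ there is an \emph{$I_0$-embedding at $\lambda$}, meaning an elementary $j:L(V_{\lambda+1})\to L(V_{\lambda+1})$ with $\crit(j)<\lambda$.

\begin{dfn}[\cite{ABL}]
A cardinal $\lambda$ is \emph{exacting} iff for all $\alpha<\lambda<\zeta$ there are $X\preccurlyeq V_\zeta$ with $V_\lambda\cup\{\lambda\}\sub X$ and an elementary $j:X\to V_\zeta$ with $j(\lambda)=\lambda$ and $\alpha\leq\crit(j)<\lambda$. It is \emph{ultraexacting} iff one can also demand $j\rest V_\lambda\in X$.
\end{dfn}

We use these notions only through the following results of Aguilera, Bagaria, Goldberg and L\"ucke.

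\begin{fact}[{\cite[Theorems A and B]{ABGL}}]\label{fact:ABGL}
A cardinal $\lambda$ is ultraexacting iff for every ordinal definable $B\sub V_{\lambda+1}$ there is a non-trivial elementary embedding of $(V_{\lambda+1},B)$ into itself. Over $\ZFC$, the existence of an ultraexacting cardinal is equiconsistent with $I_0$.
\end{fact}

Here is our main consistency result.

\begin{tm}\label{tm:simple}
The following theories are equiconsistent:
\begin{enumerate}
\item $\ZFC+I_0$;
\item $\ZFC$ + ``there is an ultraexacting $\lambda$ such that $V_\lambda\sub\HOD$ and $\lambda$ is not weakly compact in $\HOD$'';
\item $\ZFC$ + ``there is an ultraexacting $\lambda$ such that $V_\lambda\sub\HOD$ and $\lambda$ is measurable in $\HOD$''.
\end{enumerate}
\end{tm}

The substance lies in theory 2. In our model of it, $\lambda$ is Vop\v{e}nka in $\HOD$. So the conclusion that L\"ucke and Poveda draw from the Weak HOD Conjecture holds there, while weak compactness fails.

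The method shares its setting with Schlutzenberg's proof \cite{con} that $\ZF$ is consistent with an elementary $j:V_{\lambda+2}\to V_{\lambda+2}$. Let $j$ be an $I_0$-embedding of $\Lll=L(V_{\lambda+1})$ with critical point $\kappa$. Schlutzenberg studies $\Lll$ by means of the direct limit $\Lll_\om$ of the iterates of $j$, which builds on Woodin's work in \cite{SEM2}. His point is that a set which is definable from parameters fixed by the iterates is itself eventually fixed, and is therefore controlled by the direct limit. In particular, he shows in \cite[\S6]{con} that every subset of $\lambda$ which is ordinal definable in $\Lll$ from members of $\Lll_\om$ is again in $\Lll_\om$.

We use a simple analogue of this correspondence in both directions. An arbitrary subset of $V_\kappa$ has an image in the direct limit, and that image is a parameter fixed by $j$. This is how we obtain our tree: it is the image $T$ of $T_D$, where $D$ is a Cohen subset of $\kappa$. Conversely, the least definable branch of $T$, if there is one, is fixed by $j$. So it is the image of a branch of $T_D$, and can be examined below $\kappa$, where genericity is available.

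Now $\lambda$ is measurable in $\Lll_\om$, so $T$ does have branches there. We must show that none of them is definable from $T$. Trees whose branches exist but cannot be defined go back to Kunen \cite{saturated}, and Cheng, Friedman and Hamkins \cite{CFH} used them to make regular large cardinals small in $\HOD$. Their argument rests on the homogeneity of a forcing. Here there is an extra obstacle: the critical sequence of $j$, even taken modulo finite, defines a branch (\S\ref{sec:tail}). So we have to show that $\Lll$ cannot identify the direct limit which produced $T$.

We do this by reflecting a definition of a branch from $\Lll$ to $L(V_{\beta+1})$, for almost all $\beta<\kappa$ of cofinality $\om$. At such a $\beta$, there are two possible values of $D\rest\beta$ which give the same tree, but which differ on a cofinal $\om$-sequence. They cannot both be definable, and so by genericity the reflected definition fails stationarily often.

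The reflection step is a form of the inverse limit reflection of Laver \cite{laver97,laver01} and Cramer \cite{cramer}, and the technique of its proof is theirs. We give a complete proof, since we need to control both the parameters and the set of $\beta$.

\section{Background}\label{sec:background}

Until further notice $j:\Lll\to\Lll$ is an $I_0$-embedding at $\lambda$, where $\Lll=L(V_{\lambda+1})$. We write $j^n$ for the $n$-fold composition of $j$, and put $\kappa=\crit(j)$ and $\kappa_n=j^n(\kappa)$. Note that $j\rest V_\lambda\in\Lll$, and that $j\rest V_{\lambda+1}$ is the extension of $j\rest V_\lambda$ described above.

Call $z\in\Lll$ \emph{stable} iff $j(z)=z$. Any set definable in $\Lll$ from stable parameters is stable. The ordinal $\lambda$ is stable, and no ordinal in $[\kappa,\lambda)$ is.

For $x\sub V_\kappa$ let $x^\infty=\bigcup_{n<\om}j^n(x)$. This is the image of $x$ in the direct limit, written $j_{0\om}(x)$ in \cite{con}.

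\begin{propos}\label{prop:limit}
If $x\sub V_\kappa$, then $x^\infty$ is stable and $x^\infty\cap V_{\kappa_n}=j^n(x)$ for all $n$. Conversely, if $y\sub V_\lambda$ is stable then $y=(y\cap V_\kappa)^\infty$.
\end{propos}
\begin{proof}
We have $j(x)\cap V_\kappa=x$, and hence $j^{n+1}(x)\cap V_{\kappa_n}=j^n(x)$. So the sets $j^n(x)$ cohere, and $j(x^\infty)=\bigcup_n j^{n+1}(x)=x^\infty$. If $y$ is stable then $j^n(y\cap V_\kappa)=y\cap V_{\kappa_n}$.
\end{proof}

\begin{propos}\label{prop:stable}
Let $z$ be stable. Then:
\begin{enumerate}
\item $\lambda$ is inaccessible in $\HOD_z^\Lll$.
\item For every $B\sub V_{\lambda+1}$ which is $\OD_z$ in $\Lll$, some $k\in\Ee(V_\lambda)$ is elementary from $(V_{\lambda+1},B)$ to itself.
\end{enumerate}
\end{propos}
\begin{proof}
Part 1: $\lambda$ is a strong limit, so we need only check regularity. Otherwise let $c$ be the least cofinal subset of $\lambda$ in $\HOD_z^\Lll$ of ordertype $<\lambda$. Then $c$ is stable, and so is its ordertype, which is therefore $<\kappa$. It follows that every element of $c$ is stable, which is impossible.

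Part 2: The least counterexample would be stable, and then $k=j\rest V_\lambda$ would work for it.
\end{proof}

We next isolate the subsets of an ordinal $\beta$ which are defined in $L(V_{\beta+1})$ before any cofinal $\om$-sequence is. Fix a finite fragment $\ZF_0$ of $\ZF$ which is large enough for the following standard facts. Suppose that $M\models\ZF_0$ is transitive, $\beta\in M$ is an infinite ordinal, and $X=V_{\beta+1}^M\in M$. Then $L(X)^M=L_{\OR^M}(X)$. If moreover $M=L(X)^M$, then there is a surjection $\OR^M\times X\to M$ definable over $M$ from $\beta$.

\begin{dfn}
Let $\beta$ be a limit ordinal and $a\sub V_\beta$. A \emph{level over $\beta$} is a transitive set $M$ such that $V_{\beta+1}\in M$ and $M\models\ZF_0+V=L(V_{\beta+1})$. Let $\Def^M(a)$ be the set of all $d\sub\beta$ which are definable over $M$ from $a$ and ordinals. The level $M$ is \emph{$a$-regular} iff $\Def^M(a)$ contains no cofinal subset of $\beta$ of ordertype $\om$. Put
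\[ F(\beta,a)=\bigcup\{\Def^M(a)\mid M\text{ is an $a$-regular level over }\beta\}. \]
\end{dfn}

\begin{lem}\label{lem:F}
$F(\beta,a)$ is computed correctly in every inner model of $\ZF$ containing $V_{\beta+1}$. It is closed under finite modifications. No two of its elements have symmetric difference cofinal in $\beta$ and of ordertype $\om$.
\end{lem}
\begin{proof}
The levels over $\beta$ are initial segments of $L(V_{\beta+1})$, which gives the first statement. A smaller level is definable over a larger one from ordinals, so the sets $\Def^M(a)$ increase with $M$. Each of them contains all finite subsets of $\beta$ and is closed under symmetric difference. The rest follows.
\end{proof}

We finish the section with two forcing lemmas, both standard. The first is due to Hamkins \cite{hamkins} for $I_1$; for $I_0$ see Dimonte and Friedman \cite{DF}.

Call an iteration $\PP=\langle\PP_\alpha,\dot\QQ_\alpha\rangle_{\alpha<\lambda}$ \emph{admissible} iff:
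\begin{itemize}
\item[--] it takes direct limits at inaccessibles, and inverse limits at all other limit stages, including $\lambda$;
\item[--] $\dot\QQ_\alpha$ is trivial unless $\alpha$ is inaccessible, and then it is forced to be separative, ${<}\alpha$-directed closed, and of size less than the next inaccessible;
\item[--] it is definable over $V_{\lambda+1}$ from a stable parameter.
\end{itemize}

\begin{lem}\label{lem:lift}
Let $\PP$ be admissible. For every $V$-generic $G\sub\PP$ we have $V_{\lambda+1}^{V[G]}\sub\Lll[G]$. There is $q\in\PP$ such that if $q\in G$, then in $V[G]$ there is an $I_0$-embedding at $\lambda$ which agrees with $j$ on $V_\lambda$.
\end{lem}
\begin{proof}
Let $x\sub V_\lambda^{V[G]}$. Each $x\cap V_{\kappa_n}^{V[G]}$ has a name in $V_\lambda$. As $\PP$ is countably closed, there is a sequence of such names in $V$, and hence in $\Lll$. So $x\in\Lll[G]$.

Write $G_n=G\rest(\kappa_n+1)$. We define $q\rest(\kappa_n+1)$ by recursion, so that it forces
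\begin{equation}\label{eq:master}
j(s)\rest(\kappa_n+1)\in G_n\quad\text{for all }s\in G_n.
\end{equation}
For $n=0$ take the trivial condition; this works because $s\rest\kappa$ has bounded support. Given (\ref{eq:master}), the set $\{j(s)\rest(\kappa_n,\kappa_{n+1}]\mid s\in G_n\}$ is, in $V[G_n]$, a directed subset of the quotient forcing. Its size is less than the first inaccessible above $\kappa_n$, so it has a lower bound. Let $q\rest(\kappa_n,\kappa_{n+1}]$ name one. Then $q\rest(\kappa_{n+1}+1)$ forces $j[G_n]\sub G_{n+1}$, and this gives (\ref{eq:master}) for $n+1$.

If $q\in G$ then $j[G]\sub G$. Since $j(\PP)=\PP$, the embedding lifts to an elementary map $\Lll[G]\to\Lll[G]$. Restrict this map to the definable inner model $L(V_{\lambda+1})^{V[G]}$.
\end{proof}

The second lemma combines Woodin's way of restoring Choice over $\Lll$ (see \cite[\S3]{ABGL}) with coding into the continuum function. Recall that a forcing is \emph{cone homogeneous} iff any two conditions have extensions below which the forcing is isomorphic. In that case the trivial condition decides all statements with ground model parameters.

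\begin{lem}\label{lem:code}
Let $z$ be stable. Then $\Lll$ has a set-generic extension $W\models\ZFC$ such that $V_{\lambda+1}^W=V_{\lambda+1}$, $\lambda$ is ultraexacting in $W$, and
\[ \HOD^W\cap V_{\lambda+2}=\HOD_z^\Lll\cap V_{\lambda+2}. \]
\end{lem}
\begin{proof}
Let $A$ be the least set of ordinals in $\HOD_z^\Lll$ with $\HOD_z^\Lll\cap V_{\lambda+2}\sub L[A]$.

Let $h$ be $V$-generic for the forcing whose conditions are the functions $\alpha\to V_{\lambda+1}$ with $\alpha<\lambda^+$. This forcing belongs to $\Lll$, is cone homogeneous there, and adds no subsets of $V_\lambda$. The model $\Lll[h]$ has the form $L[h']$ with $h'\sub\lambda^+$. So it satisfies $\ZFC$, and GCH holds in it from $\lambda^+$ on.

Over $\Lll[h]$, force with the Easton product of the posets $\Add(\mu_\xi,\mu_\xi^{++})$ for $\xi\in A$, where $\mu_\xi=\lambda^{+(\om\cdot\xi+2)}$. Let $W$ be the resulting extension. Then $V_{\lambda+1}^W=V_{\lambda+1}$, and $A\in\HOD^W$, since $A$ can be read off the continuum function.

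Both forcings are cone homogeneous and ordinal definable from $A$. So every subset of $\Lll$ which is ordinal definable in $W$ belongs to $\Lll$ and is $\OD_z$ there. This gives the displayed equality. By Proposition \ref{prop:stable} and Fact \ref{fact:ABGL}, it also shows that $\lambda$ is ultraexacting in $W$.
\end{proof}

\section{The main argument}\label{sec:main}

We begin with the reflection lemma. It says that if an element of the direct limit is definable in $\Lll$, then almost all of its initial segments of countable cofinality are definable in the corresponding small models.

\begin{lem}\label{lem:reflect}
Let $p\sub V_\lambda$ and $b\sub\lambda$ be stable, and suppose that $b$ is $\OD_p$ in $\Lll$. Then there is a club $C\sub\kappa$ such that
\[ b\cap\beta\in F(\beta,p\cap V_\beta) \]
for every $\beta\in C$ of cofinality $\om$.
\end{lem}

\begin{proof}
By the Reflection Theorem in $\Lll$, there is a level $M$ over $\lambda$ with $b\in\Def^M(p)$. Take the least one, so that $M$ is stable. By Proposition \ref{prop:stable}, $M$ is $p$-regular.

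Let $R_0$ be the set of all $k\in\Ee(V_\lambda)$ such that $k(p)=p$, $k(b)=b$, and
\[ M\models\varphi(\vec x)\iff M\models\varphi(k(\vec x)) \]
for all formulas $\varphi$ and all finite tuples $\vec x$ from $V_{\lambda+1}$.

Let $R_{n+1}$ be the set of all $k\in R_0$ with the following property. For every finite tuple $\vec x$ from $V_{\lambda+1}$, every $y\in V_{\lambda+1}$ and every $\xi<\crit(k)$, there is $r\in R_n$ such that
\[ \xi<\crit(r)<\crit(k),\qquad r(\vec x)=k(\vec x),\qquad y\in r[V_{\lambda+1}]. \]
The sequence $\langle R_n\rangle_{n<\om}$ is stable, and an easy induction gives $R_{n+1}\sub R_n$. Let $R_\om=\bigcap_nR_n$.

\begin{clm}\label{clm:roots}
The critical points of members of $R_\om$ are unbounded in $\kappa$.
\end{clm}
\begin{proof}
Let $k=j\rest V_\lambda$. Since $M,p,b$ are stable, $k\in R_0$. Suppose that $k\in R_n$. Fix $\vec x$, $y$ and $\xi<\kappa$, and let $\vec u=j(\vec x)$. Then $r=k$ witnesses that there is $r\in R_n$ with
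\[ \xi<\crit(r)<j(\kappa),\qquad r(j(\vec x))=j(\vec u),\qquad j(y)\in r[V_{\lambda+1}]. \]
Pulling this statement back by $j$ shows that $k\in R_{n+1}$. So $k\in R_\om$.

Now for each $\xi<\kappa$, some member of $R_\om$ has critical point in $(\xi,j(\kappa))$. By elementarity, some member has critical point in $(\xi,\kappa)$.
\end{proof}

Let $C$ be the set of those $\beta<\kappa$ which are limits of these critical points. Fix $\beta\in C$ of cofinality $\om$.

A \emph{system} is a sequence $\vec k=\langle k_i\rangle_{i<\om}$ of members of $R_0$ whose critical points $\nu_i$ are strictly increasing with supremum $\beta$. We write $k_{n,m}=k_n\circ\dots\circ k_{m-1}$, with $k_{n,n}$ the identity. A \emph{thread} of $\vec k$ is a sequence $\langle x_i\rangle_{i<\om}$ from $V_{\lambda+1}$ such that $k_i(x_{i+1})=x_i$ for all $i$. In a thread, $x_i$ and $x_{i+1}$ agree on $V_{\nu_i}$. So there is a unique $a\sub V_\beta$ with $a\cap V_{\nu_i}=x_i\cap V_{\nu_i}$ for all $i$, and we call it the \emph{limit} of the thread.

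\begin{clm}\label{clm:threads}
Let $\vec k$ be a system. Every $a\in V_{\beta+1}$ is the limit of exactly one thread $\langle x_i\rangle$. The map $K:V_{\beta+1}\to V_{\lambda+1}$ given by $K(a)=x_0$ is an $\in$-isomorphism onto its range, and
\[ K(\beta)=\lambda,\qquad K(p\cap V_\beta)=p,\qquad K(b\cap\beta)=b. \]
\end{clm}
\begin{proof}
For fixed $n$, the ordinals $k_{n,m}(\nu_m)$ increase strictly with $m$. Let $\eta_n$ be their supremum, so $\beta\leq\eta_n\leq\lambda$. We have $\eta_n=\sup k_n[\eta_{n+1}]\geq\eta_{n+1}$, so $\eta_n=\eta_{n+1}$ for all large $n$. For such $n$, the ordinal $\eta_n$ is closed under $k_n$ and exceeds $\crit(k_n)$, so $\eta_n=\lambda$. Hence $\eta_n=\lambda$ for every $n$.

It follows that a thread with limit $a$ must satisfy
\[ x_n=\bigcup_{m\geq n}k_{n,m}(a\cap V_{\nu_m}). \]
Conversely, the terms of this union cohere, because $k_m(a\cap V_{\nu_{m+1}})$ agrees with $a$ on $V_{\nu_m}$. So the formula does define a thread with limit $a$.

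If $u\in V_{\nu_m}$, then the thread of $u$ is constantly $u$ from $m$ on, so $K(u)=k_{0,m}(u)$. Thus for any $a$, with thread $\langle x_i\rangle$,
\[ K(u)\in K(a)\iff u\in x_m\iff u\in a. \]
In particular $K$ is injective. If $a$ has rank $\beta$, then $K(a)$ has rank $\lambda$, as $\eta_0=\lambda$. In that case $a$ belongs to no member of $V_{\beta+1}$, and $K(a)$ belongs to no member of $V_{\lambda+1}$. So $K$ is an $\in$-isomorphism onto its range. Finally, the constant sequences with values $\lambda$, $p$ and $b$ are threads.
\end{proof}

Call a system $\vec k$ \emph{$n$-good} iff $k_i\in R_{i-n}$ for all $i>n$. By Claim \ref{clm:roots} there is a $0$-good system. Every $n$-good system is $(n+1)$-good.

\begin{clm}\label{clm:step}
Let $\vec k$ be $n$-good, with associated map $K$. Let $E\sub V_{\beta+1}$ be finite, let $\vec a$ be a tuple from $E$, and suppose that
\[ M\models\exists y\in V_{\lambda+1}\ \varphi(y,K(\vec a)). \]
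Then there are an $(n+1)$-good system, with associated map $K'$, and some $c\in V_{\beta+1}$, such that $K'\rest E=K\rest E$ and $M\models\varphi(K'(c),K'(\vec a))$.
\end{clm}
\begin{proof}
For $e\in E$ let $\langle x_i^e\rangle$ be its thread. Let $\vec x_i$ be the tuple of $i$th entries corresponding to $\vec a$. Since $k_0,\dots,k_n\in R_0$, there is $y_{n+1}\in V_{\lambda+1}$ with $M\models\varphi(y_{n+1},\vec x_{n+1})$. For $i\leq n$ put $k_i'=k_i$ and $y_i=k_{i,n+1}(y_{n+1})$. Then $M\models\varphi(y_0,\vec x_0)$.

For $i>n$ we define $k_i'$ and $y_{i+1}$ by recursion. Since $k_i\in R_{i-n}$, we can choose $k_i'\in R_{i-n-1}$ and $y_{i+1}\in V_{\lambda+1}$ such that
\[ \nu_{i-1}<\crit(k_i')<\nu_i,\qquad k_i'(y_{i+1})=y_i,\qquad k_i'(x_{i+1}^e)=x_i^e\ \text{ for all }e\in E. \]
Then $\langle k_i'\rangle$ is an $(n+1)$-good system. Each $\langle x_i^e\rangle$ is a thread of it, and its limit is still $e$. Also $\langle y_i\rangle$ is a thread of it. Let $c$ be the limit of this last thread.
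\end{proof}

Now pass to a generic extension in which $V_{\beta+1}$ is countable. All the notation above keeps its ground model meaning. Enumerate as $\langle\varphi_n,\vec a_n\rangle_{n<\om}$ the pairs consisting of a formula and a finite tuple from $V_{\beta+1}$.

We build $n$-good systems in $V$, with maps $K^n$, and increasing finite sets $E_n\sub V_{\beta+1}$, such that $K^{n+1}\rest E_n=K^n\rest E_n$. At step $n$ we put the entries of $\vec a_n$ into $E_n$. If $M\models\exists y\in V_{\lambda+1}\,\varphi_n(y,K^n(\vec a_n))$, we apply Claim \ref{clm:step} and put the resulting $c$ into $E_{n+1}$. Otherwise we keep the same system.

For $a\in V_{\beta+1}$ let $\pi_0(a)$ be the eventual value of $K^n(a)$, and let $\sigma$ be the range of $\pi_0$. On each finite set, $\pi_0$ agrees with some $K^n$. So by Claim \ref{clm:threads}, $\pi_0:V_{\beta+1}\to\sigma$ is an $\in$-isomorphism, and it sends $\beta$, $p\cap V_\beta$, $b\cap\beta$ to $\lambda$, $p$, $b$. By construction:
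\begin{itemize}
\item[$(*)$] if $\vec x$ is a tuple from $\sigma$ and $M\models\exists y\in V_{\lambda+1}\,\varphi(y,\vec x)$, then there is a witness $y\in\sigma$.
\end{itemize}

Let $X$ be the set of elements of $M$ definable over $M$ from parameters in $\sigma$. By $(*)$, $X\cap V_{\lambda+1}=\sigma$.

We check that $X\preccurlyeq M$. Let $\Phi:\OR^M\times V_{\lambda+1}\to M$ be a surjection definable from $\lambda$. Suppose that $M\models\exists v\,\psi(v,\vec x)$, with $\vec x$ from $\sigma$. By $(*)$ there is $y\in\sigma$ such that $M\models\psi(\Phi(\xi,y),\vec x)$ for some $\xi$. For the least such $\xi$, the witness $\Phi(\xi,y)$ is in $X$.

Let $\bar M$ be the transitive collapse of $X$, and let $\pi:\bar M\to M$ invert the collapse. Then $\pi$ extends $\pi_0$, and $\pi^{-1}(V_{\lambda+1})$ is the ground model's $V_{\beta+1}$. Therefore $\bar M=L_{\bar\gamma}(V_{\beta+1})$ for some $\bar\gamma$. So $\bar M$ belongs to $V$, and is a level over $\beta$ there.

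Since $b\in\Def^M(p)$, elementarity gives $b\cap\beta\in\Def^{\bar M}(p\cap V_\beta)$. If some $d\in\Def^{\bar M}(p\cap V_\beta)$ were cofinal in $\beta$ with ordertype $\om$, then $\pi(d)$ would contradict the $p$-regularity of $M$. So $\bar M$ is $(p\cap V_\beta)$-regular. These two facts about $\bar M$ are absolute to $V$, and hence $b\cap\beta\in F(\beta,p\cap V_\beta)$.
\end{proof}

The next lemma shows that a Cohen set behaves in the opposite way, provided that the parameter records only its tree. We take $\Add(\kappa,1)$ to be ${}^{<\kappa}2$.

\begin{lem}\label{lem:cohen}
Let $V'\models\ZFC$, let $\kappa$ be inaccessible in $V'$, and let $w\in V'$ be a subset of $V_\kappa^{V'}$. Let $D:\kappa\to2$ be $V'$-generic for $\Add(\kappa,1)$. Then in $V'[D]$, the set
\[ S=\big\{\beta<\kappa\bigm|\cof(\beta)=\om\text{ and }D\rest\beta\notin F\big(\beta,(w\cap V_\beta)\oplus T_{D\rest\beta}\big)\big\} \]
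is stationary.
\end{lem}
\begin{proof}
Work in $V'$, and let $q$ force that $\dot C$ is a club in $\kappa$. We construct conditions $q_n^0,q_n^1$ with a common domain $\eta_n$, starting from $q_0^0=q_0^1=q$.

Given $q_n^0$ and $q_n^1$, choose $u$ such that $q_n^0\conc\langle0\rangle\conc u$ forces $\dot C$ to have an element above $\eta_n$ and below the length of this condition. Then choose $v$ such that $q_n^1\conc\langle1\rangle\conc u\conc v$ does the same. For $i<2$ put
\[ q_{n+1}^i=q_n^i\conc\langle i\rangle\conc u\conc v. \]

Let $\beta=\sup_n\eta_n$ and $q^i=\bigcup_nq_n^i$. Both $q^0$ and $q^1$ force $\beta\in\dot C$. They differ exactly on $\{\eta_n\mid n<\om\}$. So they differ only finitely often below each $\xi<\beta$, and $T_{q^0}=T_{q^1}$.

Let $a=(w\cap V_\beta)\oplus T_{q^0}$. By Lemma \ref{lem:F}, there is $i<2$ with $q^i\notin F(\beta,a)$. The forcing does not change $V_{\beta+1}$, so it does not change $F(\beta,a)$. Thus $q^i$ extends $q$ and forces $\beta\in\dot S\cap\dot C$.
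\end{proof}

We can now prove the main theorem.

\begin{tm}\label{tm:main}
Let $j:\Lll\to\Lll$ be an $I_0$-embedding at $\lambda$ with critical point $\kappa$. Suppose there are an inner model $V'\models\ZFC$ with $V_\kappa\sub V'$, and a $V'$-generic $D\in V$ for $\Add(\kappa,1)$, such that $\pow(\kappa)\sub V'[D]$. Then there is a stable $p\sub V_\lambda$ such that:
\begin{enumerate}
\item $V_\lambda\cup\{p\}\sub\HOD_p^\Lll$, and
\item in $\HOD_p^\Lll$, $\lambda$ is inaccessible and $T_{D^\infty}$ is a $\lambda$-Aronszajn tree.
\end{enumerate}
\end{tm}
\begin{proof}
Fix a wellorder $w\in V'$ of $V_\kappa$. Let $T=T_{D^\infty}$ and $p=(w\oplus T_D)^\infty$, and write $H=\HOD_p^\Lll$. By Proposition \ref{prop:limit}, $p$ is stable. Since $j^n(T_D)=T_{j^n(D)}$, we have $p=w^\infty\oplus T$.

For each $n$, the relation $w^\infty\cap V_{\kappa_n}=j^n(w)$ wellorders $V_{\kappa_n}$. So $V_\lambda\sub H$, and hence $p,T\in H$. By Proposition \ref{prop:stable}, $\lambda$ is inaccessible in $H$. Level $\eta$ of $T$ consists of the finite modifications of $D^\infty\rest\eta$, so $T$ is a $\lambda$-tree in $H$.

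Suppose that $T$ has a cofinal branch in $H$, and let $b:\lambda\to2$ be the least one. It is definable in $\Lll$ from $p$, and so is stable. Let $C\sub\kappa$ be the club given by Lemma \ref{lem:reflect} for $p$ and $b$. Let $S$ be the set given by Lemma \ref{lem:cohen}. Since $C\in V'[D]$, there is $\beta\in S\cap C$.

We have $p\cap V_\beta=(w\cap V_\beta)\oplus T_{D\rest\beta}$, and $F(\beta,p\cap V_\beta)$ is the same in $V$ as in $V'[D]$. As $\beta\in C$ and $\cof(\beta)=\om$,
\[ b\rest\beta\in F(\beta,p\cap V_\beta). \]
But $b\rest\beta$ is a node of $T$, so it is a finite modification of $D\rest\beta$. By Lemma \ref{lem:F}, $D\rest\beta\in F(\beta,p\cap V_\beta)$. This contradicts $\beta\in S$.
\end{proof}

\begin{cor}\label{cor:force}
If there is an $I_0$-embedding at $\lambda$, then in some generic extension there is an $I_0$-embedding at $\lambda$ satisfying the hypotheses of Theorem \ref{tm:main}.
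\end{cor}
\begin{proof}
Apply Lemma \ref{lem:lift} to the iteration which uses $\Add(\alpha,1)$ at each inaccessible $\alpha<\lambda$, and let $G$ be a generic containing the condition $q$ given there. Let $V'=V[G\rest\kappa]$, and let $D$ be the generic at stage $\kappa$. This stage adds no elements of $V_\kappa$, and the later stages add no subsets of $V_\kappa$.
\end{proof}

\section{The tail of the critical sequence}\label{sec:tail}

Theorem \ref{tm:main} is sharp in two ways: $\lambda$ keeps a strong large cardinal property in $\HOD_p^\Lll$, and it becomes measurable once the tail of the critical sequence is available. Let $e$ be the set of all finite modifications of $\{\kappa_n\mid n<\om\}$ within $\lambda$. Then $e$ is stable.

\begin{propos}\label{prop:tail}
Let $p$ be stable, with $V_\lambda\sub\HOD_p^\Lll$. Then $\lambda$ is Vop\v{e}nka in $\HOD_p^\Lll$, and measurable in $\HOD_{(p,e)}^\Lll$.
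\end{propos}
\begin{proof}
Suppose that $\lambda$ is not Vop\v{e}nka in $\HOD_p^\Lll$. Let $\langle M_\alpha\rangle_{\alpha<\lambda}$ be the least sequence of structures in $V_\lambda$, all of one signature, which witnesses this. The sequence and the signature are stable. So $j\rest M_\kappa$ embeds $M_\kappa$ elementarily into $M_{\kappa_1}$. This map belongs to $V_\lambda\sub\HOD_p^\Lll$, a contradiction.

Now let $H=\HOD_{(p,e)}^\Lll$, and let $U$ be the set of all $B\in\pow(\lambda)\cap H$ which contain $\kappa_n$ for all large $n$. Then $U$ is definable from $(p,e)$, so $U\in H$.

To see that $U$ is a normal measure in $H$, it suffices to show that every regressive $f:\lambda\to\lambda$ in $H$ is eventually constant on $\langle\kappa_n\rangle$. The least counterexample $f$ would be stable. But then $f(\kappa_n)=j^n(f(\kappa))=f(\kappa)$ for every $n$, since $f(\kappa)<\kappa$.
\end{proof}

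In particular, in the situation of Theorem \ref{tm:main}, the class $e$ is not $\OD_p$ in $\Lll$.

\section{Embeddings of $V_{\lambda+2}$ and Reinhardt embeddings without Power Set}\label{sec:kunen}

The parameter $p$ can be removed by coding it into $V_\lambda$.

\begin{tm}\label{tm:lightface}
If there is an $I_0$-embedding at $\lambda$, then in some generic extension there are an $I_0$-embedding at $\lambda$, a set $A\sub\lambda$ definable over $V_\lambda$ without parameters, and a $\lambda$-tree $T$ of $L[A]$ which has no cofinal branch in $\HOD^{L(V_{\lambda+1})}$. In particular, $\lambda$ is not weakly compact in $\HOD^{L(V_{\lambda+1})}$ there.
\end{tm}
\begin{proof}
By Corollary \ref{cor:force}, we may assume that we have $p$ and $T=T_{D^\infty}$ as in Theorem \ref{tm:main}. Let $A$ be the least subset of $\lambda$ in $\HOD_p^\Lll$ such that $V_\lambda\cup\{p\}\sub L[A]$. Then $A$ is stable, and $T$ is a $\lambda$-tree of $L[A]$.

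Let $\langle\iota_\xi\rangle_{\xi<\lambda}$ enumerate the inaccessibles below $\lambda$ which are not limits of inaccessibles. Let $\CC$ be the admissible iteration which at stage $\iota_\xi$ uses $\Add(\iota_\xi^+,1)$ if $\xi\in A$, and $\Add(\iota_\xi,\iota_\xi^{++})$ otherwise. By Lemma \ref{lem:lift}, take a generic $G$ such that $V[G]$ has an $I_0$-embedding at $\lambda$.

The usual factoring into a small part and a closed part shows that $V$ and $V[G]$ have the same inaccessibles below $\lambda$. It also shows that in $V[G]$ we have $\xi\in A$ iff $2^{\iota_\xi}=\iota_\xi^+$. So $A$ is definable over $V_\lambda^{V[G]}$.

The iterands of $\CC$ are cone homogeneous and are defined from ground model parameters. By Dobrinen and Friedman \cite{DobF}, $\CC$ is cone homogeneous in $V$. So over $V$, the trivial condition decides each statement with ordinal parameters about the $L(V_{\lambda+1})$ of the extension.

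The same decisions are made over $\Lll$. Indeed, every $V$-generic $G'$ is $\Lll$-generic, and by Lemma \ref{lem:lift}, $V[G']$ and $\Lll[G']$ have the same $L(V_{\lambda+1})$. Since $\CC$ is definable in $\Lll$ from $A$, every subset of $\lambda$ which is ordinal definable in $L(V_{\lambda+1})^{V[G]}$ belongs to $\HOD_p^\Lll$. So it is not a branch of $T$.
\end{proof}

We combine this with the main theorem of \cite{con}. Let $\Theta$ be the least non-zero ordinal onto which $V_{\lambda+1}$ cannot be mapped in $\Lll$.

\begin{fact}[{\cite[\S\S3--4]{con}}]\label{fact:con}
Suppose that there is an $I_0$-embedding at $\lambda$. Then there is one, $j$, such that $N=\Lll[j]$ satisfies $\ZF+\lambda$-$\DC$ and
\[ V_{\lambda+2}^N=V_{\lambda+2}^\Lll\sub L_\Theta(V_{\lambda+1}). \]
Moreover $\Theta$ is regular in $N$, and $N$ has no surjection from $V_{\lambda+1}$ onto $\Theta$.
\end{fact}

Let $\ZF^-_j$ be $\ZF$ without Power Set, with Separation and Collection in the language having a symbol for $j$. Jeon \cite{jeon} used Fact \ref{fact:con} to show that this theory is consistent with $j:V\to V$ being non-trivial, elementary and cofinal. In a model $M$ of this theory, let $\HOD^M$ consist of the sets hereditarily definable over $(M,\in)$ from ordinals.

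\begin{cor}\label{cor:kunen}
If $\ZFC+I_0$ is consistent, then so are:
\begin{enumerate}
\item $\ZF+\lambda$-$\DC$ + ``there is a non-trivial elementary $j:V_{\lambda+2}\to V_{\lambda+2}$, we have $V_{\lambda+2}\sub L(V_{\lambda+1})$, and $\lambda$ is not weakly compact in $\HOD^{L(V_{\lambda+1})}$'';
\item $\ZF^-_j$ + ``$j:V\to V$ is non-trivial, elementary and cofinal; if $\lambda$ is the supremum of its critical sequence, then $V_{\lambda+1}$ exists and $\HOD$ has a $\lambda$-Aronszajn tree''.
\end{enumerate}
\end{cor}
\begin{proof}
Work in the extension given by Theorem \ref{tm:lightface}, and take $j$ and $N$ from Fact \ref{fact:con}. Then $N$ is a model of the first theory.

For the second, let $M=L_\Theta(V_{\lambda+1})$. As $\Theta$ is stable, $j\rest M:M\to M$ is elementary and cofinal. We verify $\ZF^-_j$ as in \cite{jeon}. Every non-empty element of $M$ is the image of $V_{\lambda+1}$ under a function in $M$. Since $V_{\lambda+2}^N\sub M$, each of its subsets in $N$ lies in $M$, which gives Separation. The range of any function $V_{\lambda+1}\to\Theta$ in $N$ has ordertype $<\Theta$, so it is bounded in $\Theta$. This gives Collection.

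Finally, $A$ is definable over $M$ from $\lambda$. By condensation, $T$ and enumerations of its levels belong to $L_{\lambda^+}[A]$, so $T$ is a $\lambda$-tree of $\HOD^M$. It has no cofinal branch there, because $\HOD^M\sub\HOD^\Lll$.
\end{proof}

\section{Relative consistencies}\label{sec:con}

\begin{proof}[Proof of Theorem \ref{tm:simple}]
By Fact \ref{fact:ABGL}, theory 1 is consistent if theory 2 or theory 3 is.

Conversely, assume $\ZFC+I_0$. By Corollary \ref{cor:force}, we may assume that we have $p$ as in Theorem \ref{tm:main}. Apply Lemma \ref{lem:code} with $z=p$. In the resulting model $W$, $\lambda$ is ultraexacting, and $\HOD^W$ agrees with $\HOD_p^\Lll$ on $V_{\lambda+2}$. So $V_\lambda\sub\HOD^W$, and $\HOD^W$ has a $\lambda$-Aronszajn tree. Thus $W$ satisfies theory 2. By Proposition \ref{prop:tail}, $\lambda$ is also Vop\v{e}nka in $\HOD^W$.

Applying Lemma \ref{lem:code} with $z=(p,e)$ instead gives a model of theory 3, again by Proposition \ref{prop:tail}.
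\end{proof}

Since ultraexacting cardinals are exacting, we obtain the answer to the first question of L\"ucke and Poveda.

\begin{cor}
If $\ZFC+I_0$ is consistent, then $\ZFC$ does not prove that every exacting cardinal is weakly compact in $\HOD$.
\end{cor}

\section{Questions}

\begin{enumerate}
\item Let $j:V\to V$ be a Reinhardt embedding of a model of full $\ZF$. Can the supremum of its critical sequence fail to be weakly compact in $\HOD$? Our method does not decide this, as Lemma \ref{lem:reflect} depends on condensation for $L(V_{\lambda+1})$.
\item Exacting cardinals are consistent relative to $I_2$, by \cite{ABGL}. Does $I_2$ suffice for the consistency of an exacting cardinal which is not weakly compact in $\HOD$?
\item Is the Cohen set needed in Theorem \ref{tm:main}? Can $\lambda$ ever be weakly compact in $\HOD_p^\Lll$, where $p$ is a stable wellorder of $V_\lambda$?
\end{enumerate}

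\begin{thebibliography}{99}

\bibitem{ABGL} J.~P. Aguilera, J. Bagaria, G. Goldberg and P. L\"ucke, \emph{Large cardinals beyond HOD}, arXiv:2509.10254.

\bibitem{ABL} J.~P. Aguilera, J. Bagaria and P. L\"ucke, \emph{Large cardinals, structural reflection, and the HOD Conjecture}, arXiv:2411.11568.

\bibitem{CFH} Y. Cheng, S.-D. Friedman and J.~D. Hamkins, \emph{Large cardinals need not be large in HOD}, Ann. Pure Appl. Logic 166 (2015).

\bibitem{cramer} S. Cramer, \emph{Inverse limit reflection and the structure of $L(V_{\lambda+1})$}, J. Math. Log. 15 (2015).

\bibitem{DF} V. Dimonte and S.-D. Friedman, \emph{Rank-into-rank hypotheses and the failure of GCH}, Arch. Math. Logic 53 (2014).

\bibitem{DobF} N. Dobrinen and S.-D. Friedman, \emph{Homogeneous iteration and measure one covering relative to HOD}, Arch. Math. Logic 47 (2008).

\bibitem{hamkins} J.~D. Hamkins, \emph{Fragile measurability}, J. Symbolic Logic 59 (1994).

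\bibitem{jeon} H. Jeon, \emph{On a cofinal Reinhardt embedding without Powerset}, arXiv:2406.10698.

\bibitem{kunen} K. Kunen, \emph{Elementary embeddings and infinitary combinatorics}, J. Symbolic Logic 36 (1971).

\bibitem{saturated} K. Kunen, \emph{Saturated ideals}, J. Symbolic Logic 43 (1978).

\bibitem{laver97} R. Laver, \emph{Implications between strong large cardinal axioms}, Ann. Pure Appl. Logic 90 (1997).

\bibitem{laver01} R. Laver, \emph{Reflection of elementary embedding axioms on the $L[V_{\lambda+1}]$ hierarchy}, Ann. Pure Appl. Logic 107 (2001).

\bibitem{LP} P. L\"ucke and A. Poveda, \emph{The effects of forcing on exacting and ultraexacting cardinals}, arXiv:2609.32338.

\bibitem{con} F. Schlutzenberg, \emph{On the consistency of ZF with an elementary embedding from $V_{\lambda+2}$ into $V_{\lambda+2}$}, J. Math. Log., doi:10.1142/S0219061324500132; arXiv:2006.01077.

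\bibitem{iterates} F. Schlutzenberg, \emph{Reinhardt cardinals and iterates of $V$}, Ann. Pure Appl. Logic 173 (2022); arXiv:2002.01215.

\bibitem{SEM2} W.~H. Woodin, \emph{Suitable extender models II: beyond $\om$-huge}, J. Math. Log. 11 (2011).

\end{thebibliography}

\end{document}
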